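# SELF-DUAL GRAVITY AS THE LIMIT OF SU(N) UNITONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every real-analytic self-dual vacuum metric of signature $(++--)$ is proved to be, locally, the $N\to\infty$ limit of exact SU($N$) chiral fields of finite action. The error is $O(1/N)$, with all derivatives. The limiting field is a smooth solution of Husain's heavenly equation on $S^2\times S^2$ with the least possible positive action. The Wess–Zumino term of such solutions is identified with a Hopf invariant.

## 1. Introduction

The self-dual vacuum equations can be written as a chiral model for the Poisson algebra of a surface [1,2]. Since this algebra is a large $N$ limit of su($N$), Ward [1] asked whether a sequence of SU($N$) chiral fields can tend to a curved space.

García-Compeán, Plebański and Przanowski [3] showed that a sequence of chiral fields gives a solution of Husain's heavenly equation, provided that its Fourier modes converge. They also proposed a gravitational analogue of Uhlenbeck's unitons [4] and wrote down a Wess–Zumino–Witten-like (WZW-like) action. They left open the existence of convergent sequences, the existence of gravitational unitons, and the meaning of the Wess–Zumino term.

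The later answers to Ward's question that we know of are special examples. An sl($N,\mathbb C$) sequence was found in [5]. Formański and Przanowski [6] found an su($N$) sequence, whose limit is a pp-wave. Other special metrics come from SU(2) fields acting on a sphere [7].

The purpose of this paper is to answer Ward's question for all analytic metrics. Real solutions of Husain's equation give metrics of neutral signature, so this is the signature we consider. The main result (Theorem 5.2) is the following.

*Every point of a real-analytic neutral self-dual vacuum space has a neighbourhood isometric to an open part of a smooth solution of Husain's equation on $S^2\times S^2$. This solution is the limit of harmonic maps $S^2\to\mathrm{SU}(N)$ of uniton number at most $N-1$, and the corresponding metrics converge at the rate $1/N$ with all derivatives.*

No symmetry or algebraic type is assumed.

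Section 2 fixes the conventions. In Section 3 we construct global solutions from a free function of three variables, and in Section 4 we obtain each of them as a limit of SU($N$) unitons. Section 5 shows that these solutions contain all analytic metrics locally, and that the uniton number must grow linearly with $N$. In Section 6 we evaluate the WZW-like action. It follows that non-trivial global solutions do not exist on the torus, which is the phase space used in [3,6].

## 2. Husain's heavenly equation and its matrix form

Let $(\Sigma,\omega)$ be a symplectic surface, with Poisson bracket defined by $d_\Sigma a\wedge d_\Sigma b=\{a,b\}\,\omega$. Husain's equation for a real function $\Theta(x,y,\sigma)$, $\sigma\in\Sigma$, is

$$\Theta_{xx}+\Theta_{yy}+J=0,\qquad J:=\{\Theta_x,\Theta_y\}.\tag{2.1}$$

Where $J\ne0$, a solution defines the self-dual vacuum metric [2,6]

$$ds^2=dx\,d_\Sigma\Theta_x+dy\,d_\Sigma\Theta_y-\frac1J\Big[(d_\Sigma\Theta_x)^2+(d_\Sigma\Theta_y)^2\Big].\tag{2.2}$$

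Equation (2.1) is conformally invariant in $z=x+iy$, so it makes sense on the Riemann sphere $S=\mathbb C\cup\{\infty\}$.

We use the standard description of self-dual metrics by a pencil of 2-forms [8,9]. Put

$$\alpha=\tfrac i2\Theta_z\,dz,\qquad \omega_\lambda=\omega+(1-\lambda^{-1})\,d\alpha+(1-\lambda)\,d\bar\alpha .\tag{2.3}$$

The forms $\omega_\lambda$ are closed, and they are real for $|\lambda|=1$. Expanding the square gives

$$\omega_\lambda\wedge\omega_\lambda=\tfrac12(\lambda+\lambda^{-1}-2)\,(\Theta_{xx}+\Theta_{yy}+J)\,dx\wedge dy\wedge\omega .\tag{2.4}$$

For a solution, set $e=d_\Sigma\Theta_z+\Theta_{z\bar z}\,d\bar z$ and $b=\frac12|J|^{1/2}$. Take $(e^1,e^2)=(b\,dz,\,e/b)$ if $J>0$, and $(e^1,e^2)=(e/b,\,-b\,dz)$ if $J<0$. Then

$$ds^2=|e^1|^2-|e^2|^2,\qquad \omega_\lambda=\frac{i}{2\lambda}\,(e^1+\lambda\bar e^2)\wedge(\lambda\bar e^1+e^2).\tag{2.5}$$

The pencil determines the metric: its $\lambda^{-1}$ coefficient fixes a complex structure, and its $\lambda^0$ coefficient is the Kähler form. Conversely, every neutral self-dual vacuum metric locally has a coframe for which the forms (2.5) are parallel, hence closed [8]. The coframe can be taken analytic if the metric is analytic.

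The matrix form of (2.1), for a Hermitian $\hat\Theta$, is

$$\hat\Theta_{xx}+\hat\Theta_{yy}+\frac1{i\hbar}[\hat\Theta_x,\hat\Theta_y]=0 .\tag{2.6}$$

It is the integrability condition of the Lax system [3,4]

$$E_\lambda^{-1}dE_\lambda=-\frac1{2\hbar}\Big[(1-\lambda^{-1})\,\hat\Theta_z\,dz-(1-\lambda)\,\hat\Theta_{\bar z}\,d\bar z\Big].\tag{2.7}$$

The extended solution $E_\lambda$ is taken to be unitary for $|\lambda|=1$, with $E_1=1$. The chiral field is the harmonic map $E_{-1}$. It is an *$n$-uniton* if $E_\lambda$ can be chosen polynomial in $\lambda$ of degree at most $n$. Differentiating (2.7) at $\lambda=1$ gives

$$\hat\Theta=-2\hbar\,\partial_\lambda E_\lambda\big|_{\lambda=1}+\text{const}.\tag{2.8}$$

Our constructions use $\Sigma=\mathbb{CP}^1$. A *unitary chart* labels the line through $(1,w)^T$, in some orthonormal basis of $\mathbb C^2$, by $w$. In any such chart

$$\omega=\frac{i\,dw\wedge d\bar w}{(1+|w|^2)^2}.$$

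Let $\rho$ be the representation of GL($2,\mathbb C$) on $\mathrm{Sym}^{N-1}\mathbb C^2=\mathbb C^N$, and let $\rho_*$ be its differential. For $\sigma=[v]$, let $P_\sigma$ and $\Pi_\sigma$ be the orthogonal projections onto $v$ and $v^{\otimes(N-1)}$. Functions and matrices are compared by the Berezin–Toeplitz map [10]:

$$T_N(a)=\frac N{2\pi}\int_\Sigma a(\sigma)\,\Pi_\sigma\,\omega,\qquad k:=N+1,\qquad \hbar:=\frac1k .\tag{2.9}$$

It satisfies $T_N(1)=1$ and $T_N(a\circ g)=\rho(g)^{-1}T_N(a)\rho(g)$ for $g\in\mathrm U(2)$.

The *symbol* of a matrix $M$ is the function $\mathrm{tr}(\Pi_\sigma M)$. The symbol of $T_N(a)$ is the average of $a$ against the rotation invariant kernel $\frac N{2\pi}(\mathrm{tr}\,P_\sigma P_{\sigma'})^{N-1}$. By Taylor's formula it equals $a+O(1/N)$, with all derivatives, when $a$ is smooth.

Finally, let $Q(z)$ be the orthogonal projection onto $(1,z)^T$. The basic SU(2) uniton has the extended solution $R_\lambda(z)=Q+\lambda(1-Q)$, for which

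$$R_\lambda^{-1}dR_\lambda=-(1-\lambda^{-1})\,Q_z\,dz+(1-\lambda)\,Q_{\bar z}\,d\bar z .\tag{2.10}$$

We put

$$\Theta^0(z,\sigma)=2\,\mathrm{tr}\big(P_\sigma Q(z)\big)-1,\qquad\text{so that}\qquad T_N(\Theta^0)=\hbar\,\rho_*(2Q-1).\tag{2.11}$$

To check the second formula, take $z=0$. By the beta integral, both sides are diagonal with entries $(N-1-2j)/(N+1)$, $j=0,\dots,N-1$.

## 3. The construction of global solutions from holomorphic discs

Holomorphic discs were applied to neutral self-dual geometry by LeBrun and Mason [11], and to the vacuum case by Mason [12]. The discs used here are those which Semmes [13] and Donaldson [14] associate with the homogeneous Monge–Ampère equation. Lemmas 3.1 and 3.2 are a special case of their correspondence. We give proofs because we need it for data that are small only in $C^2$.

Let $\mathcal P$ be the complex surface of $2\times2$ idempotents of rank one. Write $P=v\xi$, where $v$ is a column, $\xi$ is a row and $\xi v=1$. In a chart, $v=(1,w)^T$ and $\xi=(1-pw,\,p)$. The holomorphic symplectic form of $\mathcal P$ is

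$$\Omega=-i\,d\xi\wedge dv=i\,dw\wedge dp .$$

For maps $P$ into $\mathcal P$ and $R$ into GL($2,\mathbb C$), the substitution $(v,\xi)\mapsto(Rv,\xi R^{-1})$ gives

$$(RPR^{-1})^*\Omega=P^*\Omega-i\,d\,\mathrm{tr}(PR^{-1}dR).\tag{3.1}$$

A real function $F$ on $\Sigma$ defines the surface

$$L_F:\quad \xi=\partial_v\big(\log|v|^2+F\big),\qquad\text{that is,}\qquad p=\partial_w\big(\log(1+|w|^2)+F\big).\tag{3.2}$$

On $L_F$ the form $\Omega$ is real and equals $\omega+i\partial\bar\partial F$. The surface $L_0$ consists of the projections $P_\sigma$. Conjugation by $g\in\mathrm U(2)$ takes $L_{F\circ g}$ to $L_F$.

Below, $D$ is the closed unit disc and $\lambda=re^{it}$. A function called holomorphic on $D$ is smooth on $D$ and holomorphic in its interior.

### Lemma 3.1

*There are $\delta,r_0>0$ with the following property. Let $F$ be a smooth real function on $S^1\times\Sigma$ with $\|F\|_{C^2}<\delta$, and let $\tau\in\Sigma$. In a unitary chart centred at $\tau$, there is exactly one holomorphic disc $P(\lambda;\tau)=(w(\lambda),p(\lambda))$, $\lambda\in D$, such that*

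$$w(0)=0,\qquad |w|<r_0,\qquad P(\lambda;\tau)\in L_{F(\lambda,\cdot)}\ \text{ for }|\lambda|=1 .$$

*It depends smoothly on $\tau$ and on any parameters in $F$. For every $\lambda\in D$, the map $\tau\mapsto\mathrm{im}\,P(\lambda;\tau)$ is a diffeomorphism of $\Sigma$.*

*Proof:* The boundary condition is $p=\bar w+\nu(\lambda,w)$, where $\nu=F_w-\bar w|w|^2/(1+|w|^2)$. Multiply $\nu$ by a radial cutoff which equals 1 for $|w|\le r_0$ and 0 for $|w|\ge2r_0$. Its real derivative $D_w\nu$ is then $O(r_0^2+\delta/r_0)$. Choose first $r_0$ and then $\delta$ so that $|D_w\nu|\le\frac14$.

The function $w$ has only positive Fourier modes. Let $\mathsf P_-$ be the projection onto negative modes. Then $p$ extends holomorphically exactly when

$$\bar w=-\mathsf P_-\,\nu(\cdot,w).\tag{3.3}$$

This is a contraction in $L^2$, so it has a unique solution. Since $\nu(\lambda,0)=O(\delta)$, we have $\|w\|_2=O(\delta)$. Since $\partial_t\nu=O(\delta)$, difference quotients in $t$ give $\|\partial_tw\|_2=O(\delta)$. Hence $\sup|w|<r_0$ for small $\delta$, and the cutoff has no effect.

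For smoothness, regard (3.3) as an equation in $W^{1,2}$, with the norm $\|u\|_\epsilon=\|u\|_2+\epsilon\|\partial_tu\|_2$. We have $\|u\|_\infty\le C\epsilon^{-1/2}\|u\|_\epsilon$. Therefore, at the solution,

$$\|\mathsf P_-(D_w\nu\cdot u)\|_\epsilon\le\tfrac14\|u\|_\epsilon+\epsilon\,\|\partial_t(D_w\nu)\|_2\,\|u\|_\infty\le\tfrac12\|u\|_\epsilon$$

for small $\epsilon$. The implicit function theorem now gives smooth dependence on parameters. Including the rotation of $F$ in $t$ among the parameters gives smoothness in $t$.

Finally, let $(\dot w,\dot p)$ be the derivative of the disc, in a fixed chart, along a non-zero real tangent vector at $\tau$. Then $\dot w(0)\ne0$, and $|\dot p-\overline{\dot w}|\le\frac14|\dot w|$ on the circle. The harmonic function $\mathrm{Re}(\dot p\dot w)$ is thus at least $\frac34|\dot w|^2$ on the circle, and so it is positive inside.

At a boundary zero of $\dot w$, the function $\dot p$ would vanish too. Then $\mathrm{Re}(\dot p\dot w)$ would vanish together with its gradient, contrary to Hopf's lemma. So $\dot w$ has no zeros in $D$. The map $\tau\mapsto\mathrm{im}\,P(\lambda;\tau)$ is therefore a local diffeomorphism of the sphere, and hence a diffeomorphism. $\diamondsuit$

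The graphs of the maps $w(\lambda)$ foliate $D\times\Sigma$. We call them *leaves*.

### Lemma 3.2

*The function $F$ has a smooth extension $\Phi$ to $D\times\Sigma$, depending smoothly on parameters, such that $\varphi=\log(1+|w|^2)+\Phi$ satisfies*

$$\varphi_{w\bar w}>0,\qquad c(\varphi):=\varphi_{\lambda\bar\lambda}-\frac{|\varphi_{\lambda\bar w}|^2}{\varphi_{w\bar w}}=0 .\tag{3.4}$$

*The linearization of $c$ at $\varphi$ is the operator $\partial_\lambda\partial_{\bar\lambda}$ along the leaves.*

*Proof:* Define $\Phi$ by requiring $\varphi$ to be harmonic on each leaf. A change of unitary chart adds a harmonic function to $\varphi$, so $\Phi$ is well defined.

Vary the leaf. The function $\mathrm{Re}(\varphi_w\dot w)$ is harmonic and has the same boundary values as $\mathrm{Re}(p\dot w)$, so the two are equal. By Lemma 3.1, $\dot w(\lambda)$ can be any complex number. Hence $\varphi_w=p$ along the whole leaf.

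Since $p$ is holomorphic, $\varphi_{\lambda\bar w}+\varphi_{w\bar w}w'=0$. Harmonicity on the leaf then gives $\varphi_{\lambda\bar\lambda}=\varphi_{w\bar w}|w'|^2$.

The 2-form $P(\lambda;\cdot)^*\Omega$ on $\Sigma$ is holomorphic in $\lambda$ and real on the circle, so it does not depend on $\lambda$. It is the pull-back of $i\varphi_{w\bar w}\,dw\wedge d\bar w$ by a diffeomorphism. Thus $\varphi_{w\bar w}$, which is positive on the boundary, never vanishes. This proves (3.4).

The linearization of $c$ sends $u$ to

$$u_{\lambda\bar\lambda}+w'u_{w\bar\lambda}+\overline{w'}\,u_{\lambda\bar w}+|w'|^2u_{w\bar w},$$

which is the stated operator. $\diamondsuit$

For a smooth real function $f$ on $S^1\times\Sigma$, put

$$F^z(\lambda,\sigma)=f\big(\lambda,R_\lambda(z)\sigma\big),\qquad z\in S.\tag{3.5}$$

Call $f$ *admissible* if $f(1,\cdot)=0$ and $\|F^z\|_{C^2}<\delta$ for all $z$. The second condition holds whenever $\|f\|_{C^2}$ is small enough.

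Let $\Phi^z$ be the extension of $F^z$ given by Lemma 3.2. Let $P(\lambda)=P(\lambda;z,\sigma)$ be the disc for $F^z$ with $\mathrm{im}\,P(1)=\sigma$. Since $F^z(1,\cdot)=0$, we have $P(1)=P_\sigma$.

### Theorem 3.3

*For every admissible $f$, the function*

$$\Theta^f(z,\sigma)=\Theta^0(z,\sigma)+\partial_r\Phi^z(\lambda,\sigma)\big|_{\lambda=1}\tag{3.6}$$

*is a smooth solution of Husain's equation on $S\times\Sigma$. Its pencil is*

$$\omega^f_\lambda=(\tilde P^f_\lambda)^*\Omega,\qquad \tilde P^f_\lambda:=R_\lambda P(\lambda)R_\lambda^{-1},\qquad 0<|\lambda|\le1 .\tag{3.7}$$

*Proof:* By Lemma 3.2, the restriction $U(\lambda)$ of $\partial_z\Phi^z$ to a leaf is harmonic. On the circle, (3.2) and (3.5) show that the differential of $F^z$ with respect to $(z,\bar z)$ is $2\,\mathrm{Re}\,\mathrm{tr}(PR_\lambda^{-1}dR_\lambda)$. Using (2.10), we obtain

$$U=-(1-\lambda^{-1})\,\mathrm{tr}\big(P(\lambda)Q_z\big)+(\bar\lambda-\lambda^{-1})\,\mathrm{tr}\big(P(0)Q_z\big)+\overline{(1-\lambda)\,\mathrm{tr}\big(P(\lambda)Q_{\bar z}\big)} .$$

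Indeed, the middle term vanishes on the circle and cancels the pole at $\lambda=0$.

Because $\partial_z\Phi^z(1,\cdot)=0$, its radial derivative at $\lambda=1$ is the same along the leaf as at fixed $\sigma$. Hence

$$\partial_z\partial_r\Phi^z\big|_{\lambda=1}=2\,\mathrm{tr}\big(P(0)Q_z\big)-2\,\mathrm{tr}(P_\sigma Q_z),$$

which means that

$$\Theta^f_z=2\,\mathrm{tr}\big(P(0)Q_z\big).\tag{3.8}$$

Define $\omega^f_\lambda$ from $\Theta^f$ by (2.3). By (3.1), (2.10) and (3.8), the form $(\tilde P^f_\lambda)^*\Omega$ is holomorphic in $\lambda$ except for a simple pole at 0, with residue $-d\alpha$. For $|\lambda|=1$ it is real, because $\tilde P^f_\lambda$ takes values in $L_{f(\lambda,\cdot)}$. At $\lambda=1$ it equals $\omega$.

The difference of the two sides of (3.7) is therefore holomorphic on $D$, real on the circle, and zero at $\lambda=1$. So it vanishes. Since $\Omega\wedge\Omega=0$, formula (2.4) gives Husain's equation. $\diamondsuit$

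## 4. The global solutions as limits of SU(N) chiral fields

We use the Wiener–Hopf factorization, which follows from Theorem 8.1.1 of [15]. A smooth loop of positive Hermitian matrices that equals 1 at $\lambda=1$ has a unique expression $B_\lambda B_\lambda^*$, with $B$ holomorphic and invertible on $D$ and $B_1=1$. The factor $B$ depends smoothly on parameters.

For admissible $f$ and $|\lambda|=1$, write

$$T_N(e^{-kf})=G_\lambda G_\lambda^*,\qquad T_N(e^{-kF^z})=B_\lambda(z)B_\lambda(z)^*.$$

Then define

$$E_\lambda=G_\lambda^{-1}\rho(R_\lambda)B_\lambda,\qquad \hat\Theta_N=T_N(\Theta^0)-\hbar\,\partial_r(B_\lambda B_\lambda^*)\big|_{\lambda=1}.\tag{4.1}$$

This is an instance of the loop group action on extended solutions [4,16], applied to $\rho(R_\lambda)$. The particular choice of the loop $G$ is what produces a limit as $N\to\infty$.

### Theorem 4.1

*For every admissible $f$ and every $N\ge2$:*

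*(i) $\hat\Theta_N$ solves (2.6) on $S$, with the extended solution $E_\lambda$. Up to a constant phase, $E_{-1}$ is an $(N-1)$-uniton $S\to\mathrm{SU}(N)$.*

*(ii) In the operator norm, uniformly on $S$,*

$$\big\|\hat\Theta_N-T_N(\Theta^f)\big\|\le\frac{2C_f}{N+1},\qquad C_f:=\sup_{z,\lambda,\sigma}\Big|\partial_{\bar w}\frac{\varphi_{\lambda\bar w}}{\varphi_{w\bar w}}\Big|^2,\tag{4.2}$$

*where $\varphi=\log(1+|w|^2)+\Phi^z$.*

The expression under the supremum does not depend on the chart, so $C_f$ is finite.

*Proof:* (i) The covariance of $T_N$ gives $\rho(R)BB^*\rho(R)^*=GG^*$ on the circle, so $E_\lambda$ is unitary there. Both $E_\lambda$ and $\lambda^{N-1}E_\lambda^{-1}$ are holomorphic on $D$. By reflection in the circle, $E_\lambda$ is entire and grows at most like $|\lambda|^{N-1}$. It is therefore a polynomial of degree at most $N-1$.

The function $\lambda^{-N(N-1)/2}\det E_\lambda$ is holomorphic without zeros on $D$, has modulus 1 on the circle, and equals 1 at $\lambda=1$. So it is identically 1, and $\det E_{-1}$ is constant.

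Next,

$$E^{-1}dE=B^{-1}\rho_*(R^{-1}dR)B+B^{-1}dB .$$

This form has only a simple pole at $\lambda=0$, with residue proportional to $dz$. It is anti-Hermitian on the circle and vanishes at $\lambda=1$. Hence

$$E^{-1}dE=(1-\lambda^{-1})A\,dz-(1-\lambda)A^*d\bar z,\qquad A=-B_0^{-1}\rho_*(Q_z)B_0 .$$

It follows that $d\big(\partial_\lambda E|_{\lambda=1}\big)=A\,dz+A^*d\bar z$. The matrix

$$\partial_\lambda E|_{\lambda=1}=-G'_1+\rho_*(1-Q)+B'_1$$

is Hermitian, so it equals its Hermitian part. By (2.11) and (4.1), it therefore differs from $-\hat\Theta_N/2\hbar$ by a constant. This proves (2.7), and hence (2.6), together with

$$\partial_z\hat\Theta_N=2\hbar\,B_0^{-1}\rho_*(Q_z)B_0 .\tag{4.3}$$

(ii) We compare the flat metric $BB^*$ with an $L^2$ metric, as Berndtsson [17] does for geodesics in the space of Kähler potentials.

Fix $z$. Let $\Psi$ be any smooth extension of $F^z$ to $D\times\Sigma$ for which $\psi=\log(1+|w|^2)+\Psi$ has $\psi_{w\bar w}>0$. Put $H(\lambda)=T_N(e^{-k\Psi})$. A row vector $s$ defines a polynomial $s(w)$ of degree at most $k-2$, and

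$$sHs^*=\frac N{2\pi}\int|s(w)|^2e^{-k\psi}\,i\,dw\wedge d\bar w=:\int|s|^2\,d\mu .$$

This is the natural $L^2$ metric on holomorphic 1-forms $s(w)\,dw$ with values in $\mathcal O(k)$. Let $K$ be its curvature in $\lambda$. Theorem 2.1 and Proposition 2.3 of [17] give

$$0\le\langle Ks,s\rangle-k\int c(\psi)|s|^2d\mu\le\int\Big|\partial_{\bar w}\frac{\psi_{\lambda\bar w}}{\psi_{w\bar w}}\Big|^2|s|^2d\mu .\tag{4.4}$$

Suppose that $\|K\|\le C$ on $D$. Then $\log(sHs^*)+C|\lambda|^2$ is subharmonic for every non-vanishing holomorphic $s(\lambda)$, and the same holds for the dual metric. Apply the maximum principle to the rows $s_0B^{-1}$ and to the dual sections $Bu_0$, with $s_0$ and $u_0$ constant. The result is

$$e^{-C(1-|\lambda|^2)}BB^*\le H\le e^{C(1-|\lambda|^2)}BB^* .\tag{4.5}$$

At $\lambda=1$ we have $H=BB^*=1$, so (4.5) gives $\|\partial_r(H-BB^*)\|\le2C$ there. At the same point $\partial_rH=-kT_N(\partial_r\Psi)$. Consequently

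$$\big\|\hat\Theta_N-T_N\big(\Theta^0+\partial_r\Psi|_{\lambda=1}\big)\big\|\le2C\hbar .\tag{4.6}$$

For $\Psi=\Phi^z$, formulas (3.4) and (4.4) allow $C=C_f$. This is (4.2). $\diamondsuit$

The metric (2.2) contains second derivatives of $\Theta$, so we also need convergence of derivatives. For this we use a theorem of Ma and Zhang [18], in the following special case.

Let $\psi$, with $\psi_{w\bar w}>0$, depend smoothly on $\lambda$ and on further parameters in a compact set (these can be adjoined to the base of the family). Then for every $m$, uniformly in the operator norm,

$$K=\sum_{j=0}^{m}k^{1-j}\,\mathrm{Op}\big(c_j(\psi)\big)+O(k^{-m}),\qquad c_0=c .\tag{4.7}$$

Here $\mathrm{Op}(a)$ is multiplication by $a$ followed by the orthogonal projection in $L^2(d\mu)$ onto holomorphic sections. The functions $c_j(\psi)$ are smooth in all variables and parameters.

### Theorem 4.2

*For every admissible $f$ there are smooth functions $\Theta_{(1)},\Theta_{(2)},\dots$ on $S\times\Sigma$ such that, for every $m$,*

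$$\hat\Theta_N=T_N\big(\Theta^f+\hbar\Theta_{(1)}+\dots+\hbar^m\Theta_{(m)}\big)+O(\hbar^{m+1})\tag{4.8}$$

*uniformly in the operator norm. The symbols $\Theta_N=\mathrm{tr}(\Pi_\sigma\hat\Theta_N)$ satisfy*

$$\|\Theta_N-\Theta^f\|_{C^a(S\times\Sigma)}=O(1/N)\qquad\text{for every }a.\tag{4.9}$$

*Proof:* Consider $\psi_\epsilon=\varphi+\epsilon\Phi_1+\dots+\epsilon^m\Phi_m$, where the $\Phi_j$ vanish for $|\lambda|=1$. We claim that they can be chosen so that the formal series $\sum_j\epsilon^jc_j(\psi_\epsilon)$ is $O(\epsilon^{m+1})$.

For $m=0$ this is (3.4). Adding $\epsilon^{m+1}\Phi_{m+1}$ leaves the lower coefficients unchanged. By Lemma 3.2, it changes the coefficient of $\epsilon^{m+1}$ by the leafwise $\partial_\lambda\partial_{\bar\lambda}\Phi_{m+1}$. We cancel that coefficient by solving a Dirichlet problem on each leaf, and the solution is smooth in $(z,\lambda,\sigma)$. This proves the claim.

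Now set $\epsilon=1/k$. Then (4.7) gives $K=O(k^{-m})$, and (4.6) gives (4.8) with $\Theta_{(j)}=\partial_r\Phi_j|_{\lambda=1}$.

Next we bound the derivatives of $\hat\Theta_N$ by powers of $k$. By (4.3), $\|\partial_z\hat\Theta_N\|$ is $2\hbar$ times the norm of the map $s\mapsto s\rho_*(Q_z)$ in the metric $B_0B_0^*$. By (4.5) with $\Psi=\Phi^z$, this metric is equivalent to $H(0)$, uniformly in $N$.

On holomorphic sections, that map is a covariant derivative along a bounded vector field, plus multiplication by a function of size $O(k)$. Integration by parts gives $\|\nabla s\|^2\le Ck\|s\|^2$ for holomorphic $s$. So the map has norm $O(k)$, and $\partial_z\hat\Theta_N=O(1)$.

Put $\theta=\hat\Theta_N/i\hbar$ and rescale the local coordinate $z$ by the factor $k$. Then $\theta$ has bounded gradient and satisfies $\Delta\theta=-[\theta_x,\theta_y]$. Apply the interior Schauder estimates repeatedly to its matrix elements between unit vectors; the constants do not depend on $N$. In the original coordinate, the $j$-th derivatives of $\hat\Theta_N$ are therefore $O(k^j)$.

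Thus the remainder in (4.8) is $O(k^{-m-1})$ in $C^0(S)$ and $O(k^{2a})$ in $C^{2a}(S)$. By interpolation it is $O(k^{a-(m+1)/2})$ in $C^a(S)$.

The derivative of a symbol along a rotation of $\Sigma$ is the symbol of a commutator with a matrix of norm $O(k)$. So the symbol of the remainder is $O(k^{2a-(m+1)/2})$ in $C^a(S\times\Sigma)$. Take $m\ge4a+1$. The symbol of the main term in (4.8) is $\Theta^f+O(1/N)$ by Section 2, and (4.9) follows. $\diamondsuit$

## 5. Every analytic self-dual metric is part of a gravitational uniton

In [3] a gravitational uniton is defined as the $\hbar\to0$ limit of $n$-unitons of the Moyal algebra, with $n$ fixed. We first show that $n$ has to grow.

### Theorem 5.1

*Let $E_\lambda$ be an extended solution on a connected domain which is a polynomial of degree at most $n$, with coefficients that are bounded operators on a Hilbert space. Then*

$$\|\hat\Theta(z)-\hat\Theta(z')\|\le2n\hbar\qquad\text{for all }z,z'.\tag{5.1}$$

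*Proof:* The operator $E'_1=\partial_\lambda E|_{\lambda=1}$ is Hermitian. The maximum principle gives $\|E_r\|\le1$ for $r<1$, and $E_1=1$, so $E_1'\ge0$. The same argument applied to $\lambda^nE_{1/\lambda}$ gives $E'_1\le n$. Now use (2.8). $\diamondsuit$

A Weyl symbol smoothed by a Gaussian of width $\sqrt\hbar$ is an expectation value in a coherent state, so it is bounded by the operator norm. For fixed $n$, any limit of the Weyl symbols of $\hat\Theta$ as tempered distributions is therefore independent of $z$. Such a limit has $J=0$ and defines no metric.

The same holds if $E_\lambda=\sum t_j\lambda^j$ has coefficients that are formal Laurent series in $\hbar$. Unitarity gives $\sum\bar t_j*t_j=1$, which excludes negative powers of $\hbar$, and then (2.8) applies.

Theorem 5.1 also shows that the linear growth of the uniton number in Theorem 4.1 cannot be avoided. We therefore take over from Uhlenbeck's theory a different property of unitons, namely smoothness on the whole sphere.

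### Definition 5.1

A *gravitational uniton* is a smooth real solution of (2.1) on $S\times\Sigma$, where $\Sigma$ is a closed connected surface, which is not constant in $z$.

Its metric is defined on the open set $J\ne0$. This set is never all of $S\times\Sigma$, because $\int_\Sigma J\omega=0$ (compare [7]).

### Theorem 5.2

*Let $ds^2$ be a real-analytic neutral self-dual vacuum metric on a four-manifold $M$, and let $m_0\in M$. There are an admissible $f$ and a diffeomorphism $\iota$ from a neighbourhood of $m_0$ onto an open subset of $S\times\mathbb{CP}^1$ such that:*

*(i) $\iota$ is an isometry from $ds^2$ to the metric of the gravitational uniton $\Theta^f$;*

*(ii) if $ds^2_N$ is obtained by inserting into (2.2) the symbol $\Theta_N$ of the SU($N$) uniton (4.1), then $\iota^*ds_N^2=ds^2+O(1/N)$ with all derivatives.*

*Proof:* Part (ii) follows from (i) and (4.9), after shrinking the neighbourhood. For (i), we place the local twistor space of $M$ inside that of $\Theta^0$.

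*Step 1. Twistor coordinates.* This step is Penrose's construction [9]. Extend the pencil (2.5) of $M$ to a complex neighbourhood of $m_0$. For every $\lambda\in\mathbb C$, the form $\lambda\omega_\lambda$ is closed and has rank two, so its kernel is a foliation.

Choose a complex surface through $m_0$ tangent to the plane $\bar e^1=\bar e^2=0$, with coordinates $s_1,s_2$ such that $s_j=0$ and $ds_j=e^j$ at $m_0$. It is transverse at $m_0$ to all these foliations. On it,

$$\lambda\omega_\lambda=\tfrac i2\,a(\lambda,s)\,ds_1\wedge ds_2,\qquad a(\lambda,0)=1 .$$

Extend $X=s_1$ and $Y=\int_0^{s_2}a\,ds_2$ so that they are constant along the foliation. We obtain a map $Z_\lambda=(X,Y)$, holomorphic for $|\lambda|<2$ on a fixed complex neighbourhood of $m_0$. It satisfies $Z_\lambda(m_0)=0$ and

$$\omega_\lambda=\frac i{2\lambda}\,dX\wedge dY,\qquad dZ_\lambda\big|_{m_0}=(e^1+\lambda\bar e^2,\ \lambda\bar e^1+e^2).\tag{5.2}$$

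For $|\lambda|=1$, the restriction of $Z_\lambda$ to the real manifold $M$ has constant rank two. Its image near $m_0$ is a real-analytic surface $\Lambda_\lambda\subset\mathbb C^2$, which depends smoothly on $\lambda$. The form $\frac i{2\lambda}dX\wedge dY$ is real on $\Lambda_\lambda$. By (5.2), the tangent plane of $\Lambda_\lambda$ at 0 is $Y=\lambda\bar X$. *This plane does not depend on the metric.*

*Step 2. The reference solution.* For $f=0$ the discs are constant, and

$$\tilde P^0_\lambda=R_\lambda P_\sigma R_\lambda^{-1},\qquad J=\frac{8\,\Theta^0}{(1+|z|^2)^2}.$$

Fix $(z_0,\sigma_0)$ with $0<\Theta^0<1$. At this point $J\ne0$, and the residue $QP_\sigma(1-Q)$ of $\tilde P^0_\lambda$ at $\lambda=0$ is non-zero. Step 1 applied at this point gives $Z^0_\lambda$ and $\Lambda^0_\lambda$.

By (3.7), the complexification of $\tilde P^0_\lambda$ is constant along the kernel of $\omega^0_\lambda$. Hence

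$$\tilde P^0_\lambda=\Xi_\lambda\circ Z^0_\lambda,\qquad \Xi_\lambda^*\Omega=\frac i{2\lambda}\,dX\wedge dY,\tag{5.3}$$

where $\Xi_\lambda$ maps a fixed ball in $\mathbb C^2$ into $\mathcal P$. Restricting to the transversal of Step 1 shows that $\lambda\Xi_\lambda$ is holomorphic for all $\lambda\in D$. For $|\lambda|=1$, the map $\Xi_\lambda$ is a local biholomorphism. It takes $\Lambda^0_\lambda$ into $L_0$, and it takes 0 to $P_{\gamma(\lambda)}$, where $\gamma(\lambda)=R_\lambda(z_0)\sigma_0$.

We may assume that $\Lambda_1=\Lambda^0_1$ near 0. To arrange this, choose an analytic area preserving map $\Lambda_1\to\Lambda_1^0$ which fixes 0 and has the identity as its differential there. Both surfaces are totally real, so this map extends to a holomorphic germ of $\mathbb C^2$ which preserves $dX\wedge dY$ and is tangent to the identity. Composing every $Z_\lambda$ with it preserves (5.2).

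*Step 3. The function $f$.* For $|\lambda|=1$, the surface $\Xi_\lambda(\Lambda_\lambda)$ is tangent to $L_0$ at $P_{\gamma(\lambda)}$. It is therefore a graph

$$p=\frac{\bar w}{1+|w|^2}+\eta,$$

where $\eta$ vanishes to second order at $\gamma(\lambda)$. The reality of $\Omega$ on this graph says that $\mathrm{Re}(\eta\,dw)$ is closed. So $\eta=h_w$ for a unique real $h$ that vanishes at $\gamma(\lambda)$.

We obtain a smooth function $h(\lambda,\sigma)$ near the curve $\sigma=\gamma(\lambda)$ in $S^1\times\Sigma$. It vanishes to third order on that curve, and $h(1,\cdot)=0$. Put

$$f=\chi\big(\epsilon^{-2}\,\mathrm{dist}^2(\sigma,\gamma(\lambda))\big)\,h,$$

where $\chi$ is a compactly supported cutoff equal to 1 near 0. On the support of $f$, the $j$-th derivatives of $h$ are $O(\epsilon^{3-j})$ for $j\le2$, and those of the cutoff are $O(\epsilon^{-j})$. Hence $\|f\|_{C^2}=O(\epsilon)$. Fix $\epsilon$ so small that $f$ is admissible.

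*Step 4. The isometry.* For $m\in M$ near $m_0$, put $\tilde P_\lambda(m)=\Xi_\lambda(Z_\lambda(m))$. By Step 3, $\tilde P_\lambda(m)\in L_{f(\lambda,\cdot)}$ for $|\lambda|=1$.

At $\lambda=0$ this idempotent has a simple pole. The residue is non-zero by Step 2 and continuity, and its square is zero. Define $z(m)\in S$ by requiring $Q(z(m))$ to project onto the image of the residue. In an orthonormal basis adapted to this projection,

$$\tilde P_\lambda=\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix},\qquad R_\lambda^{-1}\tilde P_\lambda R_\lambda=\begin{pmatrix}a_{11}&\lambda a_{12}\\ \lambda^{-1}a_{21}&a_{22}\end{pmatrix}.$$

The entry $a_{12}$ has a simple pole, and the other three entries of $\tilde P_\lambda$ are regular. Since $a_{12}a_{21}=a_{11}a_{22}$, the entry $a_{21}$ vanishes at $\lambda=0$.

The second matrix is therefore a holomorphic disc in $\mathcal P$, and it satisfies the boundary condition for $F^{z(m)}$. At $m_0$ it is the constant disc $P_{\sigma_0}$. By the uniqueness in Lemma 3.1, for $m$ near $m_0$ it equals $P(\lambda;z(m),\sigma(m))$, where $\sigma(m)=\mathrm{im}\,\tilde P_1(m)$.

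The smooth map $\iota(m)=(z(m),\sigma(m))$ thus satisfies $\tilde P^f_\lambda\circ\iota=\Xi_\lambda\circ Z_\lambda$. By (3.7), (5.3) and (5.2),

$$\iota^*\omega^f_\lambda=\omega_\lambda .$$

On $M$, the product of the coefficients of $\lambda^{-1}$ and $\lambda$ is a volume form. On $S\times\Sigma$ the same product is $d\alpha\wedge d\bar\alpha$, a constant multiple of $J\,dx\wedge dy\wedge\omega$. So $\iota$ is a local diffeomorphism into the set $J\ne0$. Since the pencil determines the metric, $\iota$ is an isometry. $\diamondsuit$

## 6. The WZW-like action of a gravitational uniton

By Stokes' theorem, the WZW-like action of [3] is

$$I=\tfrac12\mathcal D+I_{WZ},\qquad \mathcal D=\int_{S\times\Sigma}(\Theta_x^2+\Theta_y^2)\,dx\,dy\,\omega,\qquad I_{WZ}=-\tfrac13\int_{S\times\Sigma}\Theta J\,dx\,dy\,\omega .$$

For U($N$), the energy of a harmonic sphere is quantized [19]. The next theorem is the counterpart of this fact in self-dual gravity.

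### Theorem 6.1

*Let $\Sigma$ be a closed connected surface of area $\mathcal A$. A smooth real solution of (2.1) on $S\times\Sigma$ determines a class in $\pi_3(\Sigma)$. Let $\ell$ be the absolute value of its Hopf invariant, with $\ell=0$ if $\Sigma$ has positive genus. Then*

$$\mathcal D=\frac{2\mathcal A^3}{3\pi}\,\ell,\qquad I_{WZ}=-\frac{2\mathcal A^3}{9\pi}\,\ell,\qquad I=\frac{\mathcal A^3}{9\pi}\,\ell .\tag{6.1}$$

*In particular, gravitational unitons exist only if $\Sigma$ is a sphere. All the solutions $\Theta^f$ have $\ell=1$.*

*Proof:* For $\lambda=e^{it}$, write $\omega_\lambda=\omega+d\kappa$ with $\kappa=(1-\lambda^{-1})\alpha+(1-\lambda)\bar\alpha$. The kernel of $\omega_\lambda$ is a foliation transverse to the compact fibres $\{z\}\times\Sigma$. Since $S$ is simply connected, projection along this foliation onto the fibre over a fixed point $z_0$ defines a map

$$u:W=S^1\times S\times\Sigma\longrightarrow\Sigma .$$

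For fixed $t$ it pulls $\omega$ back to $\omega_\lambda$.

We have $u(t,z,\sigma)=\sigma$ if $t=0$ or $z=z_0$. So for fixed $\sigma$, the map $u$ factors through the smash product $S^1\wedge S=S^3$. This defines the class in $\pi_3(\Sigma)$. In positive genus that group is zero.

Let $d_W$ be the differential on $W$, let $d$ be the differential on $S\times\Sigma$, and let a dot denote $\partial_t$. Then

$$u^*\omega-\omega-d_W\kappa=dt\wedge\zeta ,$$

where $\zeta$ is $d$-closed and restricts to zero on $\{z_0\}\times\Sigma$. Hence $\zeta=dh$ for a smooth function $h$ on $W$. With $\beta=\kappa-h\,dt$ we get $u^*\omega=\omega+d_W\beta$. Whitehead's integral formula for the Hopf invariant, applied for each $\sigma$, gives

$$\Big|\int_W\beta\wedge d_W\beta\wedge\omega\Big|=\mathcal A^3\ell .\tag{6.2}$$

In positive genus the integral is zero, because the map is null-homotopic for each $\sigma$.

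The identity $u^*\omega\wedge u^*\omega=0$ splits into

$$2\,\omega\wedge d\kappa+d\kappa\wedge d\kappa=0,\qquad(\dot\kappa+dh)\wedge(\omega+d\kappa)=0 .$$

Multiply the second equation by $\kappa$ and integrate over $S\times\Sigma$. The term $\kappa\wedge\dot\kappa\wedge d\kappa$ vanishes, because it contains three differentials along $S$. Integration by parts and the first equation then give

$$\int\kappa\wedge\dot\kappa\wedge\omega=\int h\,d\kappa\wedge\omega .$$

Moreover, $\kappa\wedge\dot\kappa=\frac14(1-\cos t)(\Theta_x^2+\Theta_y^2)\,dx\wedge dy$. Therefore

$$\int_W\beta\wedge d_W\beta\wedge\omega=-\int_0^{2\pi}\!dt\int(\kappa\wedge\dot\kappa+2h\,d\kappa)\wedge\omega=-\frac{3\pi}2\,\mathcal D .$$

Together with (6.2), this is the first formula in (6.1). Multiplying (2.1) by $\Theta$ and integrating gives $I_{WZ}=-\mathcal D/3$, which yields the other two.

For $\Theta^0$ we have $\mathcal A=2\pi$ and $\mathcal D=16\pi^2/3$, so $\ell=1$. The integer $\ell$ is constant along the smooth family $\Theta^{sf}$, $0\le s\le1$. $\diamondsuit$

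Composing with a rational map of $z$ multiplies $\ell$ by the degree of the map, so every $\ell\ge1$ occurs. By Theorem 5.2, the lowest level $\ell=1$ already contains every analytic neutral self-dual vacuum metric locally.

Two questions remain open here. The first is whether analyticity can be dropped from Theorem 5.2; Sections 3 and 4 require only smooth data. The second is whether all gravitational unitons with $\ell=1$ can be obtained from holomorphic discs.
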